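\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\B{\mathcal B}

\begin{document}

\title[Transfinite Words by Noetherian Induction]{Transfinite Words and
  the Regular Subword Topology, by Noetherian Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Goubault-Larrecq, Halfon and Lopez proved that transfinite words over
  a Noetherian space form a Noetherian space, and determined its
  irreducible closed subsets.  We give a short, self-contained proof of
  both statements.  It rests on the continuity of concatenation and on
  a well-founded induction on the alphabet and the length.
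\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Higman's lemma on finite words \cite{Higman} does not extend to infinite
words \cite{Rado}, but its topological counterpart does \cite{GL:inf},
and even to words of arbitrary ordinal length.  For a closed subset $F$
of a space $X$ and an ordinal $\gamma \geq 1$, call \emph{block} the set
$F^{<\gamma}$ of words of length less than $\gamma$ with letters in $F$.
Taken as closed sets, the finite concatenations of blocks generate the
\emph{regular subword topology}.  Goubault-Larrecq, Halfon and Lopez
\cite[Theorem~9.3]{GHL} showed that this topology is Noetherian whenever
$X$ is, and identified the irreducible closed subsets of $X^{<\alpha}$
for $\alpha$ of the form $\omega^\beta$ or $\omega^\beta+1$.

Their proof goes through an inclusion criterion for concatenations of
blocks, canonical forms, a strictly monotonic ordinal measure, and rules
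for computing intersections \cite[Sections~6--9]{GHL}.  Lopez
\cite[Section~4.2]{Lopez} later obtained the Noetherianity statement
more quickly, as an application of a general fixed point theorem, which
is itself proved by a topological minimal bad sequence argument.

Our aim is to prove the whole theorem with none of these tools.  For all
blocks $A, B_1, \ldots, B_n$, we have
\[
  A \cap (B_1 \cdots B_n) \subseteq (A \cap B_1) \cdots (A \cap B_n).
\]
If $B_1 \cdots B_n$ does not contain $A$, then each $A \cap B_i$ is a
block strictly smaller than $A$, so we may assume by induction that it
is Noetherian.  The right-hand side is then Noetherian, because
concatenation is continuous.  Thus all the proper subbasic closed
subsets of $A$ are Noetherian, and this forces $A$ to be Noetherian.
The same induction describes the closed sets.

Covering a set of words by concatenations of words over smaller
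alphabets is an old way of proving Higman's lemma.  It goes back to
Jullien \cite{Jullien} and to de Jongh and Parikh \cite{dJP}; see also
Murthy and Russell \cite{MR}, and \cite{GL:kruskal,GLL} for related work
on finite words and trees over Noetherian spaces.  The continuity of
concatenation is due to \cite[Lemma~5.1]{GHL}.  Our contribution is to
observe that it already yields Noetherianity and the form of the closed
sets, and to give it a proof with no case analysis on ordinals.  The
three elementary lemmas of Section~\ref{sec:irred} are adapted from
\cite{GHL}, and we prove them in full.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:prelim} recalls some textbook facts and carries out the
induction, as Proposition~\ref{prop:ind}, which is stated for
topological monoids.  We check its three conditions on transfinite words
in Section~\ref{sec:words}.  Section~\ref{sec:cont} shows that
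concatenation is continuous, and Noetherianity follows.  We identify the
irreducible closed sets in Section~\ref{sec:irred}, which ends with the
complete statement, Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology.}

Our reference is \cite{GL:book}, especially Section~9.7.  Subsets carry
the subspace topology, and finite unions may be empty.  A \emph{closed
subbase} of a space is a family of subsets such that the closed sets are
exactly the intersections of finite unions of its members.

A space is \emph{Noetherian} if it has no infinite strictly descending
sequence of closed sets.  Subspaces and continuous images of Noetherian
spaces are Noetherian, and so are finite unions of Noetherian subspaces.

A subset is \emph{irreducible} if it is non-empty and, whenever it is
covered by two closed sets, it lies in one of them.  This depends only
on its subspace topology.  Continuous images and finite cartesian
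products of irreducible sets are irreducible.  Each closed subset of a
Noetherian space is the union of finitely many irreducible closed sets.

The next two lemmas are standard as well.  We prove them to make it
plain that they conceal no combinatorics.

\begin{lemma}
  \label{lemma:sub}
  Let $A$ be a closed set in a space with a closed subbase $\mathcal S$.
  \begin{enumerate}
  \item Every closed set $C \subsetneq A$ is covered by finitely many
    members of $\mathcal S$, none of which contains $A$.
  \item If $A \cap S$ is Noetherian for every $S \in \mathcal S$ that
    does not contain $A$, then $A$ is Noetherian.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Pick $a \in A \smallsetminus C$.  The set $C$ is an intersection
  of finite unions of members of $\mathcal S$, and one of these unions
  omits $a$.

  (2) By (1), every closed set $C \subsetneq A$ lies in a finite union
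  of Noetherian subspaces, so it is Noetherian.  A strictly descending
  sequence of closed subsets of $A$ lies in such a set $C$ from its
  second term on, and is therefore finite.
\end{proof}

A \emph{box} in $Z_1 \times \cdots \times Z_n$ is a set
$C_1 \times \cdots \times C_n$ with each $C_i$ closed in $Z_i$.

\begin{lemma}
  \label{lemma:box}
  If $Z_1, \ldots, Z_n$ are Noetherian, then so is
  $Z_1 \times \cdots \times Z_n$, and its closed subsets are finite
  unions of boxes.
\end{lemma}
\begin{proof}
  The boxes $\{z \mid z_i \in G\}$, with $G$ closed in $Z_i$, form a
  closed subbase.  If one of them does not contain a box
  $C_1 \times \cdots \times C_n$, then intersecting with it replaces
  $C_i$ by $C_i \cap G \subsetneq C_i$.  By Lemma~\ref{lemma:sub}~(2)
  and induction on $(C_1, \ldots, C_n)$ under componentwise inclusion,
  every box is Noetherian, including the whole space.

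  Given a closed set $D$, we may now choose $E$ minimal among the finite
  unions of boxes that contain $D$.  These unions are stable under
  binary intersections, so $E$ is included in all of them.  Their
  intersection is $D$, so $D=E$.
\end{proof}

We come to the induction itself.  A \emph{topological monoid} is a
monoid $M$ with a topology for which multiplication $M \times M \to M$
is continuous.  For $A, B \subseteq M$, let
$AB \eqdef \{uv \mid u \in A, v \in B\}$.  Given a family $\B$ of
subsets of $M$, a \emph{$\B$-product} is a set $B_1 \cdots B_n$ with
$n \geq 1$ and $B_1, \ldots, B_n \in \B$.

\begin{proposition}
  \label{prop:ind}
  Let $M$ be a topological monoid, and let $\B$ be a family of subsets
  of $M$.  Assume that:
  \begin{enumerate}
  \item $\B$ is stable under binary intersections, and has no infinite
    strictly descending sequence;
  \item every $A \in \B$ contains the unit, and $uv \in A$ implies
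    $u, v \in A$;
  \item the $\B$-products form a closed subbase of $M$.
  \end{enumerate}
  Then every $A \in \B$ is Noetherian, and its closed subsets are finite
  unions of $\B$-products.
\end{proposition}
\begin{proof}
  We argue by well-founded induction on $A$, which is closed by~(3).

  Let $P \eqdef B_1 \cdots B_n$ be a $\B$-product that does not contain
  $A$, and let $A_i \eqdef A \cap B_i$, a member of $\B$.  Since all the
  factors of $P$ contain the unit, we have $B_i \subseteq P$, so
  $A_i \subsetneq A$.  The induction hypothesis therefore applies to
  each $A_i$.  Consider the continuous map
  \[
    \mu \colon A_1 \times \cdots \times A_n \to M, \qquad
    (u_1, \ldots, u_n) \mapsto u_1 \cdots u_n.
  \]
  Its domain is Noetherian by Lemma~\ref{lemma:box}.  Its image contains
  $A \cap P$: if $u_1 \cdots u_n \in A$ with $u_i \in B_i$, then each
  $u_i$ is in $A$ by~(2).  Hence $A \cap P$ is Noetherian.  As this
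  holds for every such $P$, Lemma~\ref{lemma:sub}~(2) shows that $A$ is
  Noetherian.

  Now let $C \subseteq A$ be closed.  If $C=A$, then $C$ is a
  $\B$-product.  Otherwise, by Lemma~\ref{lemma:sub}~(1), $C$ is a
  finite union of sets $C \cap P$ with $P$ as above.  Each of them is
  the image, under the corresponding map $\mu$, of the closed set
  $\mu^{-1}(C \cap P)$.  By Lemma~\ref{lemma:box}, it is therefore a
  finite union of sets $C_1 \cdots C_n$ with $C_i$ closed in $A_i$.  By
  the induction hypothesis each $C_i$ is a finite union of
  $\B$-products.  So is $C_1 \cdots C_n$, since multiplication
  distributes over unions.
\end{proof}

\subsection{Ordinals.}

The ordinals $\omega^\beta$ are called \emph{indecomposable}.  We use
the following facts of ordinal arithmetic.
\begin{enumerate}
\item[(a)] Addition is monotonic in both arguments, and strictly so in
  the second.
\item[(b)] If $\delta$ is indecomposable and $\xi < \delta$, then
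  $\xi+\delta = \delta$.  In particular, finite sums of ordinals below
  $\delta$ stay below $\delta$.
\item[(c)] Every $\gamma \geq 1$ equals $\delta+\eta$ with $\delta$
  indecomposable and $\eta < \gamma$: split off the first term of its
  Cantor normal form.
\item[(d)] Every ordinal below $2 \cdot \eta$ is uniquely of the form
  $2 \cdot \xi + e$ with $\xi < \eta$ and $e \in \{0,1\}$.  The map
  $\eta \mapsto 2 \cdot \eta$ is strictly increasing, and fixes
  $\omega^\beta$ for every $\beta \geq 1$.
\end{enumerate}

\section{Transfinite words}
\label{sec:words}

From now on, $X$ is a Noetherian space.  A (transfinite) \emph{word} $w$
is a map from an ordinal $|w|$, its \emph{length}, to $X$.  The
\emph{concatenation} $uv$ consists of the letters of $u$ followed by
those of $v$, and has length $|u|+|v|$.  This operation is associative,
with the empty word $\epsilon$ as its unit.  It extends to sets of words
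as above, and an empty concatenation of sets is $\{\epsilon\}$.  For
$F \subseteq X$, the set of words of length less than $\gamma$ with all
letters in $F$ is written $F^{<\gamma}$.

\begin{definition}[{\cite[Definition~3.1]{GHL}}]
  \label{defn:topo}
  The \emph{regular subword topology} on a set $Y$ of words has as a
  closed subbase the sets
  $Y \cap (F_1^{<\gamma_1} \cdots F_n^{<\gamma_n})$, for $n \geq 0$,
  closed sets $F_i \subseteq X$ and ordinals $\gamma_i$.
\end{definition}

All sets of words carry this topology.  If $Y \subseteq Y'$, then $Y$ is
a subspace of $Y'$.  We may therefore always work inside $X^{<\lambda}$
for a large enough indecomposable ordinal $\lambda$.  By~(b),
$X^{<\lambda}$ is a monoid.

\begin{definition}[Block]
  A \emph{block} is a set $F^{<\gamma}$ with $F$ closed in $X$ and
  $\gamma \geq 1$.  We let $\B_\lambda$ be the family of blocks
  $F^{<\gamma}$ with $\gamma \leq \lambda$.
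\end{definition}

\begin{lemma}
  \label{lemma:blocks}
  For $\lambda$ indecomposable, $\B_\lambda$ satisfies conditions
  (1)--(3) of Proposition~\ref{prop:ind} in the monoid $X^{<\lambda}$.
\end{lemma}
\begin{proof}
  (1) We have
  $F^{<\gamma} \cap G^{<\delta} = (F \cap G)^{<\min(\gamma,\delta)}$.
  In a descending sequence of blocks $F_k^{<\gamma_k}$, we can thus
  replace $F_k$ by $F_0 \cap \cdots \cap F_k$ and $\gamma_k$ by
  $\min(\gamma_0, \ldots, \gamma_k)$ without changing the blocks.  Then
  the closed sets and the ordinals both descend, so both are eventually
  constant.

  (2) The letters of $u$ and of $v$ are letters of $uv$, and
  $|u|, |v| \leq |uv|$.  Also, $\epsilon \in F^{<\gamma}$ since
  $\gamma \geq 1$.

  (3) By~(b), a finite concatenation of words has length less than
  $\lambda$ exactly when all its factors do.  Hence intersecting
  $F_1^{<\gamma_1} \cdots F_n^{<\gamma_n}$ with $X^{<\lambda}$ amounts
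  to replacing each $\gamma_i$ by $\min(\gamma_i, \lambda)$.  If some
  $\gamma_i$ is $0$, the result is empty and can be left out of the
  subbase.  The other sets obtained in this way are exactly the
  $\B_\lambda$-products; for $n=0$, note that $\{\epsilon\} = X^{<1}$.
\end{proof}

\section{Continuity and Noetherianity}
\label{sec:cont}

\begin{lemma}
  \label{lemma:cont}
  For $\lambda$ indecomposable, $X^{<\lambda}$ is a topological monoid.
\end{lemma}
\begin{proof}
  Let $P \eqdef A_1 \cdots A_n$ be a $\B_\lambda$-product, with
  $A_i \eqdef F_i^{<\gamma_i}$.  We must show that the pairs $(u,v)$
  with $uv \notin P$ form an open set.  For $1 \leq i \leq n$, let
  \begin{align*}
    \ell_i(u) &\eqdef \min \{\, |s| : s \in A_i,\
                u \in A_1 \cdots A_{i-1} \{s\} \,\}, \\
    r_i(v) &\eqdef \min \{\, |t| : t \in A_i,\
             v \in \{t\} A_{i+1} \cdots A_n \,\},
  \end{align*}
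  where the minimum of the empty set is taken to be $\gamma_i$.  For
  $\delta \leq \gamma_i$, the set $\{u \mid \ell_i(u) \geq \delta\}$ is
  open, as its complement is $A_1 \cdots A_{i-1} F_i^{<\delta}$.
  Likewise $\{v \mid r_i(v) \geq \delta\}$ is open, with complement
  $F_i^{<\delta} A_{i+1} \cdots A_n$.

  We claim that
  \begin{equation}
    \label{eq:cut}
    uv \in P \quad\text{if and only if}\quad
    \ell_i(u) + r_i(v) < \gamma_i \text{ for some } i.
  \end{equation}
  Suppose that $uv = w_1 \cdots w_n$ with $w_j \in A_j$ for all $j$.
  The cut between $u$ and $v$ splits some $w_i$ as $st$, with
  $u = w_1 \cdots w_{i-1} s$ and $v = t w_{i+1} \cdots w_n$.  Then
  $s, t \in A_i$, and $\ell_i(u) + r_i(v) \leq |s|+|t| < \gamma_i$.
  Conversely, if $\ell_i(u) + r_i(v) < \gamma_i$, then both terms are
  less than $\gamma_i$, so the two minima are attained by words $s$ and
  $t$.  Then $st \in A_i$, and hence $uv \in P$.

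  Now suppose that $uv \notin P$.  The pairs $(u',v')$ such that
  $\ell_i(u') \geq \ell_i(u)$ and $r_i(v') \geq r_i(v)$ for all $i$ form
  an open neighborhood of $(u,v)$.  By \eqref{eq:cut} and~(a), they all
  satisfy $u'v' \notin P$.
\end{proof}

By Lemmas~\ref{lemma:blocks} and~\ref{lemma:cont},
Proposition~\ref{prop:ind} applies to $\B_\lambda$.  Since
$X^{<\lambda}$ is itself a member of $\B_\lambda$, we get:

\begin{corollary}
  \label{corl:noeth}
  For $\lambda$ indecomposable, $X^{<\lambda}$ is Noetherian, and its
  closed subsets are finite unions of $\B_\lambda$-products.
\end{corollary}

\section{Irreducible closed sets}
\label{sec:irred}

It remains to break blocks into irreducible pieces.  The following
notions come from \cite[Definitions~3.2, 3.3 and~5.2]{GHL}.  Empty
alphabets are excluded there from $\alpha$-products, and here already
from atoms; the $\alpha$-products are the same.

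\begin{definition}[Bound, atom, $\alpha$-product]
  A \emph{bound} is an indecomposable ordinal or the successor of one.
  An \emph{atom} is a block $F^{<\gamma}$ where $F \neq \emptyset$,
  $\gamma \geq 2$ is a bound, and $F$ is irreducible if $\gamma=2$.  A
  \emph{transfinite product} is a concatenation
  $F_1^{<\gamma_1} \cdots F_n^{<\gamma_n}$ of $n \geq 0$ atoms.  Given a
  bound $\alpha$, it is an \emph{$\alpha$-product} if
  $\gamma_i \leq \alpha$ for all $i$ and, when $\alpha$ is not
  indecomposable, $\gamma_i < \alpha$ for all $i<n$.
\end{definition}

The next three lemmas correspond to Lemma~3.4 with Proposition~3.5, to
Proposition~5.4, and to Proposition~5.3 of \cite{GHL}, respectively.

\begin{lemma}
  \label{lemma:split}
  Every finite concatenation of blocks is a finite union of transfinite
  products.
\end{lemma}
\begin{proof}
  Finite unions of transfinite products are stable under concatenation,
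  so it suffices to treat one block $F^{<\gamma}$.  We use induction on
  $\gamma$.  If $F = \emptyset$ or $\gamma=1$, the block is
  $\{\epsilon\}$, the product of no atoms.  Assume otherwise.  If
  $\gamma=2$, write $F$ as a finite union of irreducible closed sets
  $C_j$; then $F^{<2}$ is the union of the atoms $C_j^{<2}$.  If
  $\gamma$ is a larger bound, the block is an atom.

  If $\gamma$ is not a bound, write $\gamma = \delta+\eta$ as in~(c).
  Then $\eta \geq 2$, so $\delta+1$ and $\eta$ are both less than
  $\gamma$.  Moreover $F^{<\gamma} = F^{<\delta+1} F^{<\eta}$.  The
  inclusion from right to left follows from~(a).  For the other one, cut
  a word after its first $\delta$ letters, or at its end if it is
  shorter.  The induction hypothesis applies to both factors.
\end{proof}

\begin{lemma}
  \label{lemma:irred}
  Every transfinite product is irreducible.
\end{lemma}
\begin{proof}
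  We work in $X^{<\lambda}$, with $\lambda$ indecomposable and larger
  than all the exponents involved.  The set $\{\epsilon\}$ is
  irreducible.  By Lemma~\ref{lemma:cont}, $A_1 \cdots A_n$ is a
  continuous image of $A_1 \times \cdots \times A_n$, so it suffices to
  treat one atom $F^{<\gamma}$.  Let $C_1$ and $C_2$ be closed sets that
  cover it.

  Call $u$ a \emph{subsequence} of $w$ if $u = w \circ f$ for some
  strictly increasing $f \colon |u| \to |w|$.  This implies
  $|u| \leq |w|$, so blocks are stable under taking subsequences.  A
  subsequence of $w_1 \cdots w_n$ is a concatenation of subsequences of
  $w_1, \ldots, w_n$.  Hence $\B_\lambda$-products, and therefore all
  closed sets, are stable under taking subsequences.

  Let $\gamma=2$.  The map $X \to X^{<\lambda}$ that sends a letter to
  the corresponding one-letter word is continuous: the inverse image of
  a $\B_\lambda$-product $F_1^{<\gamma_1} \cdots F_m^{<\gamma_m}$ is the
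  union of those $F_j$ with $\gamma_j \geq 2$.  The image of $F$ is thus
  irreducible, and lies in $C_1$, say.  The only other word in $F^{<2}$
  is $\epsilon$.  It is a subsequence of every word, so it is in $C_1$
  too.

  Let $\gamma$ be $\omega^\beta$ or $\omega^\beta+1$ with
  $\beta \geq 1$, and suppose that $F^{<\gamma}$ contains words
  $u \notin C_1$ and $v \notin C_2$.  Appending letters from $F$ to the
  shorter one, we may assume that they have the same length
  $\eta < \gamma$.  Define $w$ by $w(2 \cdot \xi) \eqdef u(\xi)$ and
  $w(2 \cdot \xi+1) \eqdef v(\xi)$ for $\xi < \eta$.  By~(d),
  $|w| = 2 \cdot \eta < \gamma$, so $w \in F^{<\gamma}$.  But $u$ and
  $v$ are subsequences of $w$, so $w \notin C_1 \cup C_2$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lemma:alpha}
  For every bound $\alpha$, the $\alpha$-products are exactly the
  transfinite products included in $X^{<\alpha}$.
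\end{lemma}
\begin{proof}
  Let $\alpha$ be $\delta$ or $\delta+1$, with $\delta$ indecomposable,
  and let $P \eqdef F_1^{<\gamma_1} \cdots F_n^{<\gamma_n}$ be a
  transfinite product.  The case $n=0$ is clear, so let $n \geq 1$.  The
  condition that defines $\alpha$-products reads: $\gamma_i \leq \delta$
  for $i<n$, and $\gamma_n \leq \alpha$.

  If it holds, then by~(b) every word of $P$ is of the form $uv$ with
  $|u| < \delta$ and $|v| < \alpha$, and $|uv| < |u|+\alpha = \alpha$.

  Conversely, let $P \subseteq X^{<\alpha}$.  The $i$th atom is included
  in $P$ and has words of every length below $\gamma_i$, so
  $\gamma_i \leq \alpha$.  Suppose that $\gamma_i > \delta$ for some
  $i<n$.  A word of length $\delta$ from the $i$th atom, followed by one
  letter from the last atom, is then a word of $P$ of length
  $\delta+1 \geq \alpha$, which is impossible.
\end{proof}

We have all we need for \cite[Theorem~9.3]{GHL}.

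\begin{thm}
  \label{thm:main}
  Let $X$ be a Noetherian space.
  \begin{enumerate}
  \item The regular subword topology on any set $Y$ of transfinite words
    over $X$ is Noetherian.
  \item If $\alpha$ is a bound, then a subset of $X^{<\alpha}$ is
    irreducible and closed if and only if it is an $\alpha$-product.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) Since $Y$ is a set, it is a subspace of $X^{<\lambda}$ for some
  indecomposable $\lambda$, and Corollary~\ref{corl:noeth} applies.

  (2) An $\alpha$-product is included in $X^{<\alpha}$ by
  Lemma~\ref{lemma:alpha}, closed by Definition~\ref{defn:topo}, and
  irreducible by Lemma~\ref{lemma:irred}.  Conversely, let $C$ be
  irreducible and closed in $X^{<\alpha}$, and pick an indecomposable
  $\lambda \geq \alpha$.  The block $X^{<\alpha}$ is closed in
  $X^{<\lambda}$, hence so is $C$.  By Corollary~\ref{corl:noeth} and
  Lemma~\ref{lemma:split}, $C$ is a finite union of transfinite
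  products.  These lie in $X^{<\alpha}$, so they are $\alpha$-products
  by Lemma~\ref{lemma:alpha}.  They are closed and $C$ is irreducible,
  so $C$ equals one of them.
\end{proof}

\section{Conclusion and open problems}
\label{sec:concl}

Both parts of the theorem of Goubault-Larrecq, Halfon and Lopez come
from one induction on blocks.  At no point did we have to decide whether
one product is included in another, or to compute the intersection of
two products.  The inclusion and intersection rules of \cite{GHL} remain
useful for computing with closed sets.  The ordinal measure defined
there also gives upper bounds on stature and sobrification rank
\cite[Proposition~9.4]{GHL}, a separate result that we have not
revisited.

The proof suggests two questions.  Does Proposition~\ref{prop:ind} have
an equally simple analogue for trees, with contexts playing the part of
words?  And can its induction be made quantitative enough to help find
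the exact stature of $X^{<\alpha}$, as asked in \cite[Section~11]{GHL}?

\end{document}
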